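\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 4.1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bdry}{\partial}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\quad}

\begin{document}

\title[Tight contact structures on taut sutured manifolds]
{Tight contact structures on taut sutured manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Honda, Kazez and Mati\'c relating taut
sutured manifolds, taut foliations and tight contact structures. The contact
structure is cut out of an approximation to one foliation of a closed manifold,
and the converse is a count on one closed surface.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to shorten the passage between taut foliations and tight contact
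structures on 3--manifolds with boundary. Thurston \cite{Th} showed that compact
leaves of taut foliations are norm-minimizing, and Gabai \cite{Ga} proved the
converse by means of sutured manifolds. In contact topology, parallel genus
bounds are due to Bennequin \cite{Be} and Eliashberg \cite{E}, and Giroux's
convex surfaces \cite{Gi1} supply the boundary condition that corresponds to a
set of sutures. Eliashberg and Thurston \cite{ET} approximated taut foliations of
closed manifolds by universally tight contact structures. Honda, Kazez and
Mati\'c \cite{HKM1} then proved that for sutured manifolds the two existence
problems have the same answer.

We know of three earlier constructions of the contact structure in their theorem.
The original one \cite{HKM1} extends the foliation to a confoliation of an open
manifold, reruns the perturbation argument of \cite{ET} relative to the ends, and
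builds a noncompact symplectic semi-filling of bounded geometry. The second
\cite{HKM2} climbs a well-groomed hierarchy using Colin's gluing theorem
\cite{Co}, which is proved there with bypasses and the residual finiteness of
Haken groups. In the third, Colin and Honda \cite{CH} carry a Reeb field without
contractible orbits through the hierarchy. For foliations transverse to a
toroidal boundary, Massoni and Zung \cite{MZ} have recently proved an
approximation theorem with boundary control.

The proof given here quotes the closed Eliashberg--Thurston theorem once, and any
sufficiently close approximation will do. That theorem says nothing about
dividing sets, and they are not stable under $C^0$ approximation: one closed
characteristic can split into many, and unwanted dividing curves appear between
them. Removing such curves afterwards is delicate; for Seifert surfaces in $S^3$,
Iida and Suzuki \cite{IS} do it with sutured Floer homology. Our new step avoids
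the problem. We attach a spare 1--handle, choose the foliation so that all the
unwanted curves must run over it, and cut the handle off. No relative
perturbation, noncompact filling, gluing theorem or Reeb dynamics is needed.
Because it rests on \cite{ET}, the argument is not purely 3--dimensional, as that
of \cite{HKM2} is.

For the converse we keep the idea of the Euler characteristic computation which
ends \cite{HKM1}, but perform it on a single closed surface, in the manner of the
convex surface proof of Eliashberg's inequality. This removes the convex Haken
decomposition from the argument.

Section \ref{convex} collects the facts we use about convex surfaces, and
Section \ref{sutured} those about foliations. As in \cite{HKM1}, the equivalence
of (1) and (2) below is quoted from Gabai and Thurston. The rest is proved in
Section \ref{main}.

\begin{mainthm}[Honda--Kazez--Mati\'c]
For an irreducible sutured manifold $(M,\gamma)$ with annular sutures and
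associated convex structure $(M,\Gamma)$, these conditions are equivalent:
\begin{enumerate}
\item $(M,\gamma)$ is taut;
\item $(M,\gamma)$ carries a taut foliation;
\item $(M,\Gamma)$ carries a universally tight contact structure;
\item $(M,\Gamma)$ carries a tight contact structure.
\end{enumerate}
\end{mainthm}

\section{Convex surfaces and characteristic flows}\label{convex}

All 3--manifolds are oriented, and contact structures are positive and
co-oriented. A contact structure is \emph{tight} if no embedded disk has
Legendrian boundary with twisting number $0$, and \emph{universally tight} if its
lift to the universal cover is tight. Universal tightness passes to
$\pi_1$--injective submanifolds of codimension $0$, since their universal covers
embed in the ambient one.

Let $\Sigma$ be a closed oriented surface with area form $\omega$ in a
3--manifold with a co-oriented plane field $\ker\alpha$. The \emph{characteristic
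field} $X$ on $\Sigma$ is defined by $\iota_X\omega=\alpha|_\Sigma$. A zero of
$X$ is \emph{positive} if $\ker\alpha=T\Sigma$ there as oriented planes, and
\emph{negative} otherwise. For a contact structure, sources are positive and
sinks are negative. A closed orbit of $X$ has twisting number $0$ relative to
$\Sigma$, so in a tight structure it cannot bound a disk in $\Sigma$.

A surface $\Sigma$ in a contact manifold with $\xi=\ker\alpha$ is \emph{convex}
if some contact vector field $v$ is positively transverse to it. Its
\emph{dividing set} $\Delta=\{\alpha(v)=0\}$ is a 1--manifold, well defined up to
isotopy, which separates the regions $\Sigma_\pm=\{\pm\alpha(v)\ge0\}$.

\begin{thm}[Giroux \cite{Gi1,Gi2}; see {\cite[Sections 4.6 and 4.8]{Ge}}]
\label{giroux}
Let $\Sigma$ be a closed oriented surface in a contact $3$--manifold.
\begin{enumerate}
\item[(a)] If $\Sigma$ is convex, then $X$ crosses $\Delta$ transversely from
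$\Sigma_+$ to $\Sigma_-$, the zeros in $\Sigma_\pm$ have sign $\pm$, and
$\langle e(\xi),[\Sigma]\rangle=\chi(\Sigma_+)-\chi(\Sigma_-)$.
\item[(b)] A $C^\infty$--small isotopy of $\Sigma$ makes $X$ Morse--Smale, and
then $\Sigma$ is convex. The region $\Sigma_-$ may be taken to consist of a disk
about each sink, an annulus about each attracting closed orbit, and a band along
the unstable separatrices of each negative saddle. The repelling closed orbits
lie in $\Sigma_+$.
\item[(c)] If $\xi$ is tight, $\Sigma$ is convex and a dividing curve bounds a
disk in $\Sigma$, then the component of $\Sigma$ containing it is a sphere with
no other dividing curve.
\end{enumerate}
\end{thm}

Every orbit of a Morse--Smale field tends in each direction to a zero or a closed
orbit. So in case (b) we have the following test.
\begin{itemize}
\item[$(*)$] An orbit meets $\Delta$ if and only if it runs from a positive zero
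or repelling closed orbit to a negative zero or attracting closed orbit. It then
meets $\Delta$ exactly once.
\end{itemize}

The only cutting we do is of the simplest standard kind.

\begin{lemma}\label{disk}
Let $W$ have a universally tight contact structure with convex boundary, and let
$D\subset W$ be a properly embedded disk whose boundary crosses the dividing set
$\Delta$ in exactly two points. Then $W$ split along $D$ has a universally tight
contact structure with convex boundary. Its dividing set is obtained by joining
the two loose ends of $\Delta$ across each copy of $D$.
\end{lemma}

\begin{proof}
Since $\bdry D$ meets $\Delta$, an isotopy of $\bdry W$ through convex surfaces
makes it Legendrian, with twisting number $-1$ \cite[Theorem 3.7]{H}. Then $D$
can be made convex \cite[Proposition 3.1]{H}. Its dividing set has two endpoints
and, by tightness, no closed curve \cite[Theorem 3.5]{H}, so it is one arc.
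Cutting and rounding edges \cite[Lemma 3.11]{H} joins each copy of this arc to
the loose ends of $\Delta$. The resulting pieces are $\pi_1$--injective in $W$.
\end{proof}

We also use the elementary fact that a gradient-like field has no large closed
orbits after a $C^0$--small change.

\begin{lemma}\label{orbits}
Let $X_0$ be a vector field on $\Sigma$, let $P\subset\Sigma$ be a compact
subsurface, and let $f\colon P\to\R$ satisfy $X_0f<0$ except at finitely many
interior points. If $X$ is sufficiently $C^0$--close to $X_0$, then every closed
orbit of $X$ contained in $P$ bounds a disk in $P$.
\end{lemma}

\begin{proof}
Let $D$ be a union of disjoint open disks about the exceptional points. By
compactness there is $\delta>0$ such that $f$ drops by more than $\delta$ along
each time-one orbit segment which lies in $P$ and starts outside $D$, both for
$X_0$ and for all nearby $X$. Choose a neighborhood $D'$ of the exceptional
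points such that $f(D')$ has measure less than $\delta$. For $X$ near $X_0$ we
have $Xf<0$ outside $D'$. Along an orbit of $X$ in $P$, then, $f$ can climb only
through values in $f(D')$, and so it never recovers from a drop of $\delta$.
Hence a closed orbit in $P$ lies in $D$.
\end{proof}

\section{Sutured manifolds and taut foliations}\label{sutured}

A \emph{sutured manifold with annular sutures} $(M,\gamma)$ is a compact
3--manifold $M$ without closed components, with a union $\gamma\subset\bdry M$ of
disjoint annuli that meets every component of $\bdry M$. The rest of the boundary
is partitioned as $R(\gamma)=R_+(\gamma)\sqcup R_-(\gamma)$, and each annulus has
$R_+(\gamma)$ on one side and $R_-(\gamma)$ on the other. We co-orient
$R_+(\gamma)$ outward and $R_-(\gamma)$ inward. The \emph{associated convex
structure} $(M,\Gamma)$ is given by the union $\Gamma$ of the cores of the annuli
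and the two surfaces $R_\pm\supset R_\pm(\gamma)$ into which $\Gamma$ cuts
$\bdry M$. Thus $\bdry R_\pm=\Gamma$, and $[R_+]=[R_-]$ in $H_2(M,\gamma)$. It
\emph{carries} a contact structure for which $\bdry M$ is convex with regions
$(\bdry M)_\pm=R_\pm$. It is enough to achieve this up to isotopy.

For a compact oriented surface $S$, let $x(S)$ be the sum of
$\max(0,-\chi(S_i))$ over its components $S_i$. We call $(M,\gamma)$ \emph{taut}
if $M$ is irreducible and $R(\gamma)$ is incompressible and minimizes $x$ in its
class in $H_2(M,\gamma)$. A co-oriented foliation is \emph{carried by}
$(M,\gamma)$ if $R(\gamma)$, with its co-orientation, is a union of leaves, and
the foliation is transverse to $\gamma$ with no Reeb components there. Here $M$
has corners along $\bdry\gamma$. The foliation is \emph{taut} if each leaf meets
a closed transversal or a transverse arc from $R_-(\gamma)$ to $R_+(\gamma)$.

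\begin{thm}[Thurston \cite{Th}, Gabai {\cite[Theorems 2.12, 4.2 and 5.1]{Ga}}]
\label{gabai}
Let $(M,\gamma)$ be irreducible with annular sutures. If it carries a taut
foliation, it is taut. If it is taut, it carries a $C^\infty$ taut foliation.
\end{thm}

Gabai's smooth foliation can fail to be $C^\infty$ only along torus components of
$R(\gamma)$, and here there are none.

\begin{thm}[Eliashberg--Thurston {\cite[Theorem 2.4.1 and Proposition
3.5.5]{ET}}; see also \cite{KR}]\label{ET}
Let $\G$ be a smooth co-oriented taut foliation of a closed connected
$3$--manifold, other than the foliation of $S^2\times S^1$ by spheres. Then $T\G$
is a $C^0$ limit of universally tight contact structures.
\end{thm}

\section{Main Theorem}\label{main}

\begin{thm}
For an irreducible sutured manifold $(M,\gamma)$ with annular sutures and
associated convex structure $(M,\Gamma)$, these conditions are equivalent:
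\begin{enumerate}
\item $(M,\gamma)$ is taut;
\item $(M,\gamma)$ carries a taut foliation;
\item $(M,\Gamma)$ carries a universally tight contact structure;
\item $(M,\Gamma)$ carries a tight contact structure.
\end{enumerate}
\end{thm}

\begin{proof}
We may treat one component of $M$ at a time. By Theorem \ref{gabai}, (1) and (2)
are equivalent and provide a smooth taut foliation, so they imply (3) by Theorem
\ref{exist} below. An overtwisted disk lifts to any cover, so (3) implies (4).
Theorem \ref{converse} is the implication (4)$\Rightarrow$(1).
\end{proof}

\subsection{A spare handle}

\begin{thm}\label{exist}
If a connected sutured manifold $(M,\gamma)$ with annular sutures carries a
smooth taut foliation $\F$, then $(M,\Gamma)$ carries a universally tight contact
structure.
\end{thm}

The first two steps of the proof use familiar tools. Product disks and spiraling
leaves come from Gabai's theory \cite{Ga}, and closing up a sutured manifold
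after adding a product piece is in the spirit of \cite{KM}.

\begin{proof}
\step{1} \emph{Handles.} Since $\F|_\gamma$ has no Reeb components, each annulus
of $\gamma$ is crossed by a transverse arc. A neighborhood of the arc is a
rectangle foliated as a product. To two disjoint rectangles of this kind we can
attach, orientably, a handle $B\times[-1,1]$, where $B$ is a square, and extend
$\F$ by the levels of the last coordinate $t$. The extended foliation is taut.
The cocore of the handle meets the new sutures in two points, so by Lemma
\ref{disk} it suffices to prove the theorem for the enlarged manifold. A handle
joining two different annuli merges them. We may therefore assume that $\gamma$
is a single annulus, and hence that $R_+(\gamma)$ and $R_-(\gamma)$ are
connected.

Now take one product rectangle in $\gamma$ and attach a spare handle
$B\times[-1,1]$ along its left and right thirds. The resulting sutured manifold
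$(M',\gamma')$ has two annuli. One, $A_1$, is made of the middle third and one
side of the handle, and is foliated by the circles $t=\text{const}$. Call the
other $A_0$. The surfaces $F_\pm=R_\pm(\gamma')$ are connected, with two boundary
circles each.

The complement in $\gamma$ of the middle third is a disk containing both feet of
the handle. Enlarge it slightly and push its interior into $M$. This gives a disk
$E$ which splits $M'$ into a copy of $M$ and a solid torus containing $A_0$, and
$\bdry E$ crosses the core of $A_1$ twice. By Lemma \ref{disk}, applied to $E$,
it is enough to prove the following.
\begin{itemize}
\item[$(\dagger)$] $M'$ has a universally tight contact structure with convex
boundary whose dividing set is the core of $A_1$ together with some curves in
$A_0$, and for which $F_\pm$ lies in the region of sign $\pm$.
\end{itemize}

\step{2} \emph{A closed foliated manifold.} We first flatten $\F$ along $F_\pm$
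by the trick of Muller and Tsuboi (see \cite{KK}). Take a collar of $F_\pm$ with
normal coordinate $s\ge0$, where $s=1-|t|$ on the handle and on $A_1$. There
$\F=\ker(ds+s\beta_s)$ for a smooth family of 1--forms $\beta_s$ on $F_\pm$. The
substitution $s=\exp(-e^{1/u})$ turns this into
$\ker(du+u^2e^{-1/u}\beta_{s(u)})$. So, after reparametrizing the collar, $\F$
agrees with the product foliation to infinite order along $F_\pm$.

Identify $B$ with $[0,1]\times I$, where $I\subset S^1$ is an arc, using
coordinates $(r,\theta)$ such that $r=i$ on $A_i$ and
$dr\wedge d\theta\wedge dt>0$. These coordinates extend to branched double covers
\[
(r,\theta)\colon F_\pm\longrightarrow[0,1]\times S^1
\]
with all branch points in $\frac12<r<1$. Indeed, the double cover of the annulus
which is branched over $2g$ points and connected over each boundary circle has
genus $g$ and two boundary circles. If the points avoid $[0,1]\times I$, that
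rectangle lifts, and the classification of surfaces identifies the cover and the
lifted rectangle with $(F_\pm,B)$ for the appropriate $g$.

Choose a smooth even function $h(t)$ on $[-4,4]$ with
\[
h=0\ \text{ on $[0,1]$ and near $4$},\qquad h>0\ \text{ on }(1,\tfrac52],
\qquad h(3)<0.
\]
Choose a smooth function $k(\theta,t)\ge0$, supported in the interior of
$I\times[-2,2]$ and positive on a segment $\{\theta_0\}\times[-1,1]$. Set
\[
N=M'\cup(F_+\times[1,4])\cup(F_-\times[-4,-1]),
\]
with $t$ the second coordinate on the two collars. Regard $k$ as a function on
$B\times[-4,4]$ and extend it by zero. Let $\G$ be the foliation of $N$ which is
$\F$ on $M$ and is the kernel of
\[
dt+(h+k)\,d\theta
\]
on the spare handle and the collars. This form is nowhere zero, and it is
integrable because it is locally pulled back from the $(\theta,t)$--plane. By the
flattening, $\G$ is smooth.

Every leaf of $\G$ meets a closed transversal or a transverse arc from $t=-4$ to
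$t=4$. For leaves meeting $M$ this is the tautness of $\F$, since transverse arcs
extend vertically through the collars. The column $B\times[-4,4]$ is filled by
vertical transverse arcs. Over the connected surfaces $F_\pm\setminus B$ the
collars are foliated interval bundles, so every leaf there reaches the column.

Double $N$ along the part of its boundary transverse to $\G$, using a collar
tangent to $\G$. Then double the result along the leaves $t=\pm4$, near which the
foliation is a product, and reverse the co-orientation on the second half. We
obtain a closed manifold $Y$ which retracts onto $N$, with a smooth co-oriented
foliation, still called $\G$. The transverse arcs double to closed transversals,
so $\G$ is taut. The double of $F_+\times\{4\}$ is a leaf of positive genus, so
Theorem \ref{ET} applies to $\G$.

\step{3} \emph{A surface in $Y$.} Let $W$ be the union of $M'$ and the part
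$|t|\le3-r$ of the collars. It is a deformation retract of $N$, hence
$\pi_1$--injective in $Y$. Its boundary $\Sigma$ consists of a roof $t=3-r$, a
floor $t=r-3$, a short wall extending $A_1$ to $|t|\le2$, and a tall wall
extending $A_0$ to $|t|\le3$. Round the four corners, invariantly in $\theta$,
within small neighborhoods where $k=0$ and $h\ne0$. Let $X_0$ be the
characteristic field of $\G$ on $\Sigma$.

Extend $\theta$ by interpolation over the part of $A_1$ off the handle, where
$h+k=0$. On the union of the roof, the short wall and the floor, $(\theta,t)$ are
positively oriented local coordinates away from the branch points. There $X_0$ is
a positive multiple of
\begin{equation}\label{field}
\bdry_\theta-(h+k)\,\bdry_t .
\end{equation}
The tall wall is transverse to $\G$, and so are its two rounded corners, since
$h\ne0$ on them. Thus $X_0$ vanishes only at the branch points. At these
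$dr=d\theta=0$, so $T\Sigma=\ker dt=T\G$. The zeros on the roof are therefore
positive and those on the floor negative.

Let $P$ be the union of the short wall and the parts $|t|\le\frac52$ of the roof
and floor. It contains the branch points in its interior, and
$\Sigma\setminus P$ is an annular neighborhood of the tall wall. On the roof and
floor of $P$ we have $h>0$, so $X_0t<0$ away from the zeros. On the short wall
$h+k\ge0$, with strict inequality near the boundary and along the whole segment
$\theta=\theta_0$ in the column. By \eqref{field}, an orbit in this wall descends
a definite amount on each turn, so every orbit crosses the wall from top to
bottom. We can therefore change $t$, in the interior of the short wall only, to a
function $f$ with $X_0f<0$ on all of $P$ except the zeros. Then
$\Gamma_1=f^{-1}(0)$ is a core of the short wall.

Finally, let $c$ be a circle $t=t_0$ on the roof with $\frac52<t_0<3$ and
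$h(t_0)<0$. The curves $c$ and $\Gamma_1$ cut $\Sigma$ into two compact pieces,
$U_+=\{0\le f\le t_0\}$ and the remainder $U_-$. By \eqref{field} and Lemma
\ref{orbits}, the characteristic field $X$ of any smooth plane field sufficiently
$C^0$--close to $T\G$ has these properties:
\begin{enumerate}
\item[(i)] $X$ crosses both $c$ and $\Gamma_1$ transversely from $U_+$ to $U_-$;
\item[(ii)] the zeros of $X$ in $U_\pm$ have sign $\pm$;
\item[(iii)] $X$ enters $P$ along $t=\frac52$ and leaves it along $t=-\frac52$;
\item[(iv)] every closed orbit of $X$ in $P$ bounds a disk in $P$.
\end{enumerate}

\step{4} \emph{The dividing set.} By Theorem \ref{ET} there is a universally
tight contact structure $\xi$ on $Y$ satisfying (i)--(iv), and its restriction to
$W$ is universally tight. After moving $\xi$ by a $C^\infty$--small isotopy, we
may assume that $X$ is Morse--Smale. Then $\Sigma$ is convex, with dividing set
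$\Delta$, say. By (iv) and tightness, $P$ contains no closed orbit.

An orbit through $\Gamma_1$ crosses it only once, and has its past in $U_+$ and
its future in $U_-$, by (i). By (ii) it comes from a positive zero or from a
closed orbit, necessarily repelling. Likewise it goes to a negative zero or an
attracting closed orbit. By $(*)$ it meets $\Delta$ exactly once. Following
orbits thus embeds the circle $\Gamma_1$ in $\Delta$, as a component $\Delta_1$.

Now consider an orbit which meets $P$ but not $\Gamma_1$. If it meets
$P\cap U_+$, then by (iii) it stays there for all later time, and so converges to
a positive zero. If it meets $P\cap U_-$, it has been there for all earlier time,
and so comes from a negative zero. In either case it misses $\Delta$, by $(*)$.

Hence $\Delta\setminus\Delta_1$ is disjoint from $P$ and from the orbits through
$\Gamma_1$. Slide $\Delta_1$ along these orbits to $\Gamma_1$. Then
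$\Delta\cap P=\Gamma_1$, and the direction in which $X$ crosses $\Gamma_1$ shows
that $P\cap U_\pm\subset\Sigma_\pm$. Shrinking the collars identifies $W$ with
$M'$ so that, after an isotopy, $\Gamma_1$ is the core of $A_1$ and
$\Sigma\setminus P$ is the interior of $A_0$. This proves $(\dagger)$.
\end{proof}

\noindent{\bf Remark}\quad We never learn how many dividing curves lie in $A_0$.
The term $k$ opens up the closed characteristics on $A_1$, and the change of sign
of $h$ stops orbits from returning to $P$ by way of $A_0$. Whatever happens on
$A_0$ is then discarded with the solid torus.

\subsection{Proof of (4)$\Rightarrow$(1)}

\begin{thm}\label{converse}
Let $(M,\gamma)$ be connected and irreducible, with annular sutures. If
$(M,\Gamma)$ carries a tight contact structure $\xi$, then $(M,\gamma)$ is taut.
\end{thm}

The next lemma is Eliashberg's inequality \cite{E} for the transverse link
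$\Gamma$. We prove it directly from Theorem \ref{giroux}.

\begin{lemma}\label{count}
Let $S\subset M$ be a properly embedded oriented surface without sphere
components, with $\bdry S=\Gamma$ and $[S]=[R_+]$ in $H_2(M,\gamma)$. Then
$\chi(S)\le\chi(R_-)=\chi(R_+)$.
\end{lemma}

\begin{proof}
The equality is Theorem \ref{giroux}(a) for the null-homologous surface
$\bdry M$. Isotope $S$ to agree with $R_+$ near $\Gamma$, and let $\Sigma$ be the
closed surface $S\cup R_-$, oriented like $S$. Near $R_-$ it coincides with the
oriented surface $\bdry M$. So its characteristic field enters $R_-$ transversely
along $\Gamma$ and has only negative zeros in $R_-$. These properties persist
when we push $\Sigma$ slightly into $M$ and make the field Morse--Smale. Since
$H_2(\gamma)=0$, the map $H_2(M)\to H_2(M,\gamma)$ is injective, so $[\Sigma]=0$.
Thus $\chi(\Sigma_+)=\chi(\Sigma_-)$, and
\[
\chi(S)+\chi(R_-)=\chi(\Sigma)=2\chi(\Sigma_-).
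\]
It remains to show that $\chi(\Sigma_-)\le\chi(R_-)$.

In the description of $\Sigma_-$ given by Theorem \ref{giroux}(b), let $Z$ be the
union of the disks, annuli and bands belonging to sinks, closed orbits and
saddles in $R_-$. No orbit leaves $R_-$. Hence the bands of $Z$ are attached to
its own disks and annuli, and every component of $R_-$ contains a sink or an
attracting closed orbit. All zeros in $R_-$ are negative, so the
Poincar\'e--Hopf theorem gives $\chi(Z)=\chi(R_-)$.

Up to homotopy, $\Sigma_-$ is built from $Z$ by adding cells of dimension $0$ and
$1$. So a component $C$ of $\Sigma_-$ which meets $Z$ has
$\chi(C)\le\chi(C\cap Z)$. A component which misses $Z$ is not a disk. For
otherwise, by Theorem \ref{giroux}(c), it would be the whole negative region of a
sphere component of $\Sigma$. That sphere is not a component of $S$, so it would
contain a component of $R_-$ and hence meet $Z$. Summing over the components of
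$\Sigma_-$ gives $\chi(\Sigma_-)\le\chi(Z)=\chi(R_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $R_+$ or $R_-$ has a disk component, then Theorem \ref{giroux}(c) and
irreducibility show that $M$ is a ball with one suture, which is taut. Otherwise
$x(R(\gamma))=-\chi(R_+)-\chi(R_-)=-2\chi(R_+)$.

Compressing $R_+$ or $R_-$ along an essential curve would raise $\chi$ by $2$
without creating a sphere, contrary to Lemma \ref{count}. So $R(\gamma)$ is
incompressible.

Let $T$ be a surface representing $[R(\gamma)]=2[R_+]$ in
$H_2(M,\gamma)\cong H^1(M,R(\gamma))$. As in \cite{Th}, $T$ is a regular level of
a map $(M,R(\gamma))\to(S^1,1)$. The class is even, so this map of pairs lifts
through the double cover of $S^1$. This splits $T$ into two disjoint surfaces,
each representing $[R_+]$. Let $S$ be either of them.

Cap off the curves of $\bdry S$ which are inessential in $\gamma$, innermost
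first. Join adjacent, oppositely oriented curves by annuli, as in \cite{HKM1},
pushing each added piece into $M$. Discard spheres, which are null-homologous by
irreducibility. These moves preserve the class and do not increase $x$. Since
$[\bdry S]=[\Gamma]$ in $H_1(\gamma)$, they leave a surface $S'$ with
$\bdry S'=\Gamma$ up to isotopy. By Lemma \ref{count},
\[
x(S)\ge x(S')\ge-\chi(S')\ge-\chi(R_+).
\]
Therefore $x(T)\ge-2\chi(R_+)=x(R(\gamma))$.
\end{proof}

\end{document}
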